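\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Mc}{\mathrm{Mc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of type VF for outer automorphism groups of large-type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jones proved that the outer automorphism group of a connected large-type Artin group with rigid chunks is of type VF, by making it act cocompactly on a space of splittings of the Artin group. We give a short proof, by induction on the number of separating vertices of the defining graph. A separating vertex contributes only a free abelian group and a group of automorphisms of a free product, which lies inside the centraliser of that vertex. No deformation space of the Artin group is needed, and neither is the solution of the isomorphism problem.
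\end{abstract}

\noindent \rule{7em}{.4pt}\par

{\small
\noindent 2020 \textit{Mathematics subject classification.} 20E06, 20E08, 20F28, 20F36.

\noindent \textit{Key words.} Artin groups, outer automorphisms, free products, finiteness properties.\par}

\section{Introduction}

A \emph{defining graph} is a finite simplicial graph $\Gamma$ with an integer label $m_{st}\geq 2$ on every edge $\{s,t\}$. It determines the Artin group
\[
A_\Gamma=\langle V(\Gamma)\mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for } \{s,t\}\in E(\Gamma)\rangle ,
\]
which is called \emph{connected} when $\Gamma$ is, and of \emph{large-type} when no label equals 2. A group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if some finite index subgroup is of type F. The purpose of this paper is to give a simpler proof of the following theorem of Jones \cite[Theorem 1.1]{Jon24}.

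\begin{theorem}[Theorem \ref{main}]\label{introMain}
If $A$ is a connected large-type Artin group with rigid chunks, then $\Out(A)$ is of type VF.
\end{theorem}

The chunks are the pieces left after cutting $\Gamma$ along its separating vertices and edges. Roughly, they are rigid if isomorphisms respect them and they have few automorphisms of their own; see Definitions \ref{defChunk} and \ref{defRigid}. As in \cite{Jon24}, the known cases of rigidity give an unconditional statement.

\begin{corollary}[Corollary \ref{application}]
Let $A_\Gamma$ be connected and of large-type. If $\Gamma$ contains no triangle, or no label less than 6, then $\Out(A_\Gamma)$ is of type VF.
\end{corollary}

\subsection{Historical Context}

Culler and Vogtmann showed that $\Out(F_n)$ is of type VF using its action on Outer space \cite{CV86}. Analogous spaces for free products are due to McCullough and Miller \cite{MM96} and to Guirardel and Levitt \cite{GL07a}. For right-angled Artin groups, Day and Wade obtained type VF in another way \cite{DW19}. They used restriction homomorphisms to break the outer automorphism group into simpler groups, among them automorphism groups of free products.

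In large-type, Crisp found generators for the automorphism group when $\Gamma$ is connected and triangle-free \cite{Cri05}. He showed that $\Out(A_\Gamma)$ is virtually abelian if moreover $\Gamma$ has no separating vertex, and that this can fail otherwise.

To handle separating vertices, Jones \cite{Jon24} let $\Out(A)$ act on a deformation space of $A$-trees with cyclic and dihedral edge stabilisers. Most of his proof goes into showing that the action on a certain retract is cocompact. He follows an Artin presentation through each expansion and collapse of trees, bounds the number of trees adapted to one presentation, and then invokes Vaskou's solution of the isomorphism problem \cite{Vas23}. Cyclic splittings of general Artin groups were later studied by Jones, Mangioni and Sartori \cite{JMS25}. Most recently, Jones \cite{Jon26} used a second deformation space, of cyclic splittings, to compute the virtual cohomological dimension of $\Out(A)$ and to deduce the Tits alternative for $\Out(A)$ from that for $\Out(F_n)$.

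\subsection{Our methods}

Let $\Mc(A_\Gamma;\X_\Gamma)$ be the group of outer automorphisms which act on each chunk subgroup as a conjugation. This is the group called $\Out_{0,+}(A)$ in \cite{Jon24}. Theorem \ref{introMain} follows in a few lines from the next result, in which rigidity is not assumed.

\begin{theorem}[Theorem \ref{typeF}]
For every connected large-type Artin group $A_\Gamma$, the group $\Mc(A_\Gamma;\X_\Gamma)$ is of type F.
\end{theorem}

We induct on the number of separating vertices. If there are none, taking exponent sums of conjugators embeds the group in some $\Z^n$. If two separating vertices are conjugate, a change of generators merges them. Otherwise we cut $\Gamma$ at a separating vertex $s$ and restrict automorphisms to the branches. The restriction map is onto, so only its kernel remains. The centraliser of $s$ has the form $\langle s\rangle\times(F_1*\dots*F_k)$, with one free group $F_i$ for each branch. Modulo a free abelian subgroup, the kernel is exactly the group of outer automorphisms of this free product which act on each factor as a conjugation.

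The only space of trees we meet is therefore the outer space of a free product. There edge stabilisers are trivial and cocompactness is immediate. We quote its contractibility and the formula for its stabilisers, both special cases of results quoted in \cite{Jon24}. No result of \cite{Jon24} is used in the proof of Theorem \ref{introMain}.

Several ingredients have a history. Restricting to chunks is Jones's idea, the induction is modelled on \cite{DW19}, and the change of generators is the diagram twist of \cite{BMMN02}. The free abelian groups are groups of twists in the sense of \cite{Lev05}. Passing from a cyclic edge group to its centraliser is the idea behind the tree of cylinders \cite{GL11}. That tree is used for free-by-cyclic groups in \cite{AM22} and for Artin groups in \cite{JMS25,Jon26}, and the reduction to $\Out(F_n)$ in \cite{Jon26} is the closest precedent for ours. Our contribution is the pair of exact sequences in Propositions \ref{restriction} and \ref{kernel}, which replace the cocompactness argument.

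\section{Preliminaries}

We write $\iota_g$ for the map $x\mapsto gxg^{-1}$, and $Z(G)$ for the centre of $G$. Given a family $\mathcal H$ of subgroups of $G$, let $\Aut(G;\mathcal H)$ be the group of automorphisms which agree on each $H\in\mathcal H$ with some $\iota_{g_H}$, where $g_H\in G$. Its image in $\Out(G)$ is the \emph{McCool group} $\Mc(G;\mathcal H)$. It depends only on the conjugacy classes of the members of $\mathcal H$.

Suppose that $H\leq G$ is self-normalising. If $\varphi\in\Aut(G)$ and $\varphi(H)=gHg^{-1}$, then the class of $\iota_g^{-1}\varphi|_H$ in $\Out(H)$ depends only on $[\varphi]\in \Out(G)$. This defines the \emph{restriction homomorphism} from the stabiliser in $\Out(G)$ of the conjugacy class of $H$ to $\Out(H)$. Its kernel is $\Mc(G;\{H\})$.

\subsection{Artin groups}

From now on all labels are at least 3. For an induced subgraph $\Lambda$ of $\Gamma$, the natural map $A_\Lambda\to A_\Gamma$ is injective, and $A_\Lambda\cap A_{\Lambda'}=A_{\Lambda\cap\Lambda'}$ \cite{VdL83}. Let $\ell\colon A_\Gamma\to\Z$ be the homomorphism sending every vertex to 1.

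\begin{theorem}[{\cite[Theorem E]{CMV23}, see also \cite{God07}}]\label{normalisers}
If $\Lambda$ is a connected induced subgraph with at least two vertices, then $A_\Lambda$ is self-normalising in $A_\Gamma$. The centraliser of a vertex $s$ is the direct product of $\langle s\rangle$ and a finitely generated free group.
\end{theorem}

The following facts about a single edge are well known.

\begin{lemma}\label{dihedral}
Let $e=\{s,t\}$ be an edge with label $m$. Then $A_e$ is non-abelian, its centre is generated by an element $z_e$ with $\ell(z_e)>0$, and the centraliser of $s$ in $A_e$ is $\langle s\rangle\times\langle z_e\rangle$. If $m$ is odd, then $s$ and $t$ are conjugate in $A_e$.
\end{lemma}
\begin{proof}
Put $x=st$. If $m=2n$, then $A_e=\langle x,s\mid x^ns=sx^n\rangle$, and we set $z_e=x^n$. If $m=2n+1$, put $y=x^ns$. Then $yty^{-1}=s$ and $A_e=\langle x,y\mid x^m=y^2\rangle$, and we set $z_e=x^m$. In both cases $z_e$ is central, and $A_e/\langle z_e\rangle$ is $\Z/n*\langle s\rangle$ or $\Z/m*\Z/2$ respectively. This free product is centreless, and in it the image of $s$ has infinite order and generates its own centraliser.
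\end{proof}

\begin{lemma}\label{centralisers}
Let $\Lambda$ be a connected induced subgraph with at least two vertices. The centraliser of $A_\Lambda$ in $A_\Gamma$ is $\langle z_e\rangle$ if $\Lambda$ is an edge $e$, and is trivial otherwise.
\end{lemma}
\begin{proof}
The first case holds because $A_e$ is self-normalising. In the second, $\Lambda$ has distinct edges $e,f$ with a common vertex $s$. The centraliser lies in $\langle z_e\rangle$ and in $A_e\cap A_f=\langle s\rangle$, so it is trivial.
\end{proof}

\subsection{The outer space of a free product}

Let $F=F_1*\dots*F_k$, where $k\geq2$ and the $F_i$ are non-trivial finitely generated free groups, and let $\F=\{F_1,\dots,F_k\}$. Consider the minimal simplicial $F$-trees such that edge stabilisers are trivial, the non-trivial vertex stabilisers are exactly the conjugates of the $F_i$, and every vertex with trivial stabiliser has valence at least 3. Up to equivariant isomorphism these trees form a poset, ordered by collapsing orbits of edges. Its geometric realisation $K$ is the \emph{spine} of the outer space, and $\Mc(F;\F)$ acts on $K$ by precomposition.

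\begin{theorem}\label{spine}
\begin{enumerate}
\item \textup{(\cite[Section 4]{GL07a}, \cite[Theorem 6.1]{GL07b}; compare \cite{MM96}.)} The complex $K$ is contractible.
\item \textup{(\cite[Propositions 2.2 and 3.1]{Lev05}.)} Let $T$ be a vertex of $K$, and let $d_i$ be the valence in $T/F$ of the image of the vertex fixed by $F_i$. The elements of $\Mc(F;\F)$ which fix $T$ and act trivially on $T/F$ form a group isomorphic to $\prod_i F_i^{d_i}/Z(F_i)$, each centre being embedded diagonally.
\end{enumerate}
\end{theorem}

\subsection{Type VF}

Finitely generated free groups and free abelian groups are of type F. We build further examples with the following criterion.

\begin{theorem}[{\cite[Theorem 7.3.4]{Geo08}}]\label{criterion}
Let $G$ act on a contractible CW complex with finitely many orbits of cells. If the stabiliser of every cell fixes it pointwise and is of type F, then $G$ is of type F.
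\end{theorem}

In particular, if a normal subgroup $N$ and the quotient $G/N$ are of type F then so is $G$, as one sees by letting $G$ act on the universal cover of a finite classifying space for $G/N$.

\section{Chunks and branches}

From here on $\Gamma$ is connected. We also assume that it has an edge, since our results are trivial for the group $\Z$. A vertex is \emph{separating} if deleting it disconnects the graph, and an edge is \emph{separating} if deleting both of its endpoints does. The next two definitions are from \cite{Jon24}.

\begin{definition}\label{defChunk}
A \emph{chunk} of $\Gamma$ is a subgraph which is maximal among the connected induced subgraphs having no separating vertex and no separating edge of their own. We write $\X_\Gamma$ for the family of subgroups $A_X$, where $X$ is a chunk. Their conjugates are the \emph{chunk parabolic subgroups}.
\end{definition}

\begin{definition}\label{defRigid}
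The group $A_\Gamma$ has \emph{rigid chunks} if:
\begin{enumerate}
\item every isomorphism $A_\Gamma\to A_\Lambda$ of Artin groups takes chunk parabolic subgroups to chunk parabolic subgroups;
\item $\Out(A_X)$ is finite for every chunk $X$ which is not a single edge with even label.
\end{enumerate}
\end{definition}

Every edge and every induced cycle lies in a chunk. So every chunk contains an edge, and the $A_X$ generate $A_\Gamma$.

Suppose that $\Gamma$ is made by gluing connected graphs $\Gamma_1,\dots,\Gamma_k$, each with an edge, at one common vertex $s$. Then $A_\Gamma$ is the amalgam of the $A_{\Gamma_i}$ over $\langle s\rangle$. A connected subgraph with no separating vertex lies in some $\Gamma_i$, so the chunks of $\Gamma$ are those of the $\Gamma_i$. A vertex of $\Gamma_i$ other than $s$ separates $\Gamma$ if and only if it separates $\Gamma_i$. These remarks apply in particular to the \emph{branches} at a separating vertex $s$, which are the subgraphs induced by $s$ together with one component of $\Gamma-s$. Note that $s$ does not separate any of its branches.

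\begin{lemma}\label{chains}
Any two chunks are joined by a sequence of chunks in which consecutive terms share an edge or a separating vertex of $\Gamma$.
\end{lemma}
\begin{proof}
As $\Gamma$ is connected, it is enough to join two chunks containing distinct edges $\{s,u\}$ and $\{s,v\}$ respectively. If $s$ is separating there is nothing to prove. Otherwise take a shortest path from $u$ to $v$ in $\Gamma-s$, and let $u=u_0,\dots,u_p=v$ be the neighbours of $s$ along it, in order. The subpath from $u_{j-1}$ to $u_j$ forms an induced cycle with $s$. Hence some chunk contains both $\{s,u_{j-1}\}$ and $\{s,u_j\}$, and these chunks give the sequence.
\end{proof}

\begin{lemma}\label{twist}
Suppose that two distinct separating vertices $s,t$ are conjugate in $A_\Gamma$. Then there are a connected large-type graph $\Gamma'$ with fewer separating vertices, and an isomorphism $A_{\Gamma'}\to A_\Gamma$ inducing a bijection of chunk parabolic subgroups.
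\end{lemma}
\begin{proof}
Since $s$ and $t$ agree in the abelianisation, they are joined by an embedded path of odd-labelled edges. This path lies in one branch $\Gamma_1$ at $t$, so by Lemma \ref{dihedral} we have $s=hth^{-1}$ for some $h\in A_{\Gamma_1}$. Let $\Lambda$ be the union of the other branches at $t$. Form $\Gamma'$ by detaching $\Lambda$ from $t$ and attaching it at $s$ instead. The identity on $A_{\Gamma_1}$ and $\iota_h$ on $A_\Lambda$ define a homomorphism $A_{\Gamma'}\to A_\Gamma$, whose inverse is defined in the same way using $h^{-1}$. The chunks of both graphs are those of $\Gamma_1$ and of $\Lambda$, so chunk parabolic subgroups correspond. Finally, $t$ does not separate $\Gamma'$, and no new separating vertex has appeared.
\end{proof}

\section{Type VF for outer automorphism groups of Artin groups}

We first derive the main results from four propositions, which are proved in the subsections that follow.

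\begin{theorem}\label{typeF}
For every connected large-type Artin group $A_\Gamma$, the group $\Mc(A_\Gamma;\X_\Gamma)$ is of type F.
\end{theorem}
\begin{proof}
We induct on the number of separating vertices. If there are none, Proposition \ref{base} applies. If two of them are conjugate, we replace $\Gamma$ by the graph $\Gamma'$ of Lemma \ref{twist}.

Otherwise, let $\Gamma_1,\dots,\Gamma_k$ be the branches at some separating vertex. Each has fewer separating vertices than $\Gamma$, so $\prod_i\Mc(A_{\Gamma_i};\X_{\Gamma_i})$ is of type F. By Proposition \ref{restriction}, $\Mc(A_\Gamma;\X_\Gamma)$ maps onto this product with kernel $\Mc(A_\Gamma;\{A_{\Gamma_1},\dots,A_{\Gamma_k}\})$. The kernel is of type F by Propositions \ref{kernel} and \ref{freeProduct}, and type F is closed under extensions.
\end{proof}

\begin{theorem}\label{main}
If $A=A_\Gamma$ is a connected large-type Artin group with rigid chunks, then $\Out(A)$ is of type VF.
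\end{theorem}
\begin{proof}
The group $\Out(A)$ permutes the finitely many conjugacy classes of chunk parabolic subgroups, so a finite index subgroup $\Out_0(A)$ fixes all of them. By Theorem \ref{normalisers}, restriction gives a homomorphism
\[
\rho\colon\Out_0(A)\to\prod_{X\text{ a chunk}}\Out(A_X)
\]
with kernel $\Mc(A;\X_\Gamma)$. Each $\Out(A_X)$ is finite unless $X$ is an even edge, in which case it is virtually cyclic \cite[Theorem D]{GHMR00}. So the image of $\rho$ has a finitely generated free abelian subgroup of finite index. The preimage of this subgroup has finite index in $\Out(A)$, and it is of type F because $\ker\rho$ is, by Theorem \ref{typeF}.
\end{proof}

\begin{corollary}\label{application}
Let $A_\Gamma$ be connected and of large-type. If $\Gamma$ contains no triangle, or no label less than 6, then $\Out(A_\Gamma)$ is of type VF.
\end{corollary}
\begin{proof}
As observed in \cite[Section 3]{Jon24}, such groups have rigid chunks by \cite{Cri05,Vas23} in the first case and by \cite{BMV24} in the second.
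\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses condition 1 of Definition \ref{defRigid} only for automorphisms. It also works if the groups $\Out(A_X)$ are merely virtually polycyclic, since virtually polycyclic groups and their subgroups are of type VF.
\end{remark}

\subsection{Graphs with no separating vertex}

In the rest of the paper we write $A=A_\Gamma$.

\begin{proposition}\label{base}
If $\Gamma$ has no separating vertex, then $\Mc(A;\X_\Gamma)$ is free abelian of finite rank.
\end{proposition}
\begin{proof}
The group is trivial if $\Gamma$ is a chunk, so suppose there are $n\geq 2$ chunks. By Lemma \ref{chains} each chunk shares an edge with another, so by maximality none is a single edge. Hence, by Lemma \ref{centralisers}, for each $\varphi\in\Aut(A;\X_\Gamma)$ and each chunk $X$ there is a unique $g_X(\varphi)\in A$ such that $\varphi$ agrees with $\iota_{g_X(\varphi)}$ on $A_X$. We have $g_X(\varphi\psi)=\varphi(g_X(\psi))\,g_X(\varphi)$ and $\ell\circ\varphi=\ell$, so
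\[
\lambda\colon\Aut(A;\X_\Gamma)\to\Z^n,\qquad \varphi\mapsto\big(\ell(g_X(\varphi))\big)_X
\]
is a homomorphism. It sends inner automorphisms to the diagonal subgroup $D$.

Conversely, suppose that $\lambda(\varphi)\in D$. If chunks $X$ and $Y$ share an edge $e$, then $g_X(\varphi)^{-1}g_Y(\varphi)$ centralises $A_e$, so it is a power of $z_e$. It also lies in $\ker\ell$, so it is trivial. By Lemma \ref{chains} all the $g_X(\varphi)$ are equal, and $\varphi$ is inner. Thus $\Mc(A;\X_\Gamma)$ embeds in $\Z^n/D\cong\Z^{n-1}$.
\end{proof}

\subsection{Restricting to the branches}

Fix a separating vertex $s$ with branches $\Gamma_1,\dots,\Gamma_k$. Write $A_i=A_{\Gamma_i}$ and $\B=\{A_1,\dots,A_k\}$.

\begin{proposition}\label{restriction}
If no other separating vertex is conjugate to $s$, then restriction gives an exact sequence
\[
1\to\Mc(A;\B)\to\Mc(A;\X_\Gamma)\to\prod_{i=1}^k\Mc(A_i;\X_{\Gamma_i})\to1 .
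\]
\end{proposition}
\begin{proof}
Fix $i$. We begin with an observation.
\begin{itemize}
\item[$(*)$] If $H\leq A_i$ is not conjugate in $A$ into $\langle s\rangle$, and $H\leq hA_ih^{-1}$, then $h\in A_i$.
\end{itemize}
Indeed, let $v$ be the vertex with stabiliser $A_i$ in the Bass--Serre tree of the amalgam over $\langle s\rangle$. Then $H$ fixes $v$ and $hv$ but no edge, so $hv=v$.

We may apply $(*)$ to the non-abelian groups $A_i$ and $A_e$, for $e$ an edge of $\Gamma_i$. We may also apply it to $\langle t\rangle$ when $t$ separates $\Gamma_i$. For if $t$ were conjugate to $s^p$, then applying $\ell$ would give $p=1$, contrary to our hypothesis. In particular, the centralisers in $A$ of these subgroups lie in $A_i$.

Let $\varphi\in\Aut(A;\X_\Gamma)$ agree with $\iota_{g_X}$ on each $A_X$. If two chunks $X,Y$ of $\Gamma_i$ share an edge or a separating vertex of $\Gamma_i$, then $g_X^{-1}g_Y$ centralises the subgroup they share, and so lies in $A_i$. By Lemma \ref{chains} applied to $\Gamma_i$, the $g_X$ with $X\subseteq\Gamma_i$ all lie in one coset $gA_i$. After replacing $\varphi$ by $\iota_g^{-1}\varphi$ they lie in $A_i$, and $\varphi(A_i)\leq A_i$. The same reasoning for $\varphi^{-1}$ gives $h\in A$ with
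\[
A_i\leq\varphi^{-1}(A_i)\leq hA_ih^{-1}.
\]
By $(*)$ we have $h\in A_i$. Hence $\varphi(A_i)=A_i$, and $\varphi|_{A_i}\in\Aut(A_i;\X_{\Gamma_i})$.

Since the $A_i$ are self-normalising, restriction therefore defines the homomorphism in the statement. Every chunk lies in a branch, so its kernel is $\Mc(A;\B)$. Finally, $s$ lies in a chunk of $\Gamma_i$, so each class in $\Mc(A_i;\X_{\Gamma_i})$ has a representative fixing $s$. Such representatives, one for each $i$, combine to an automorphism of the amalgam $A$, which lies in $\Aut(A;\X_\Gamma)$. This proves surjectivity.
\end{proof}

\subsection{The centraliser of a separating vertex}

Keeping this notation, let $C$ be the centraliser of $s$ in $A$, and set
\[
F=C\cap\ker\ell,\qquad F_i=F\cap A_i,\qquad \F=\{F_1,\dots,F_k\}.
\]
Since $\ell(s)=1$, we have $C=\langle s\rangle\times F$ and $C\cap A_i=\langle s\rangle\times F_i$. Theorem \ref{normalisers}, applied to $A_i$, shows that $F_i$ is a finitely generated free group. It is non-trivial by Lemma \ref{dihedral}, as $\Gamma_i$ has an edge at $s$.

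\begin{lemma}\label{splitting}
We have $F=F_1*\dots*F_k$.
\end{lemma}
\begin{proof}
The subgroup $N_i=A_i\cap\ker\ell$ is a transversal for $\langle s\rangle$ in $A_i$. By the normal form theorem for amalgams, each element of $\ker\ell$ is uniquely a product $n_1\cdots n_p$ of non-trivial elements of the $N_i$, with consecutive terms from different $N_i$. Conjugation by $s$ preserves each $N_i$, so it fixes such a product if and only if it fixes every term.
\end{proof}

\begin{proposition}\label{kernel}
For some $r\geq0$ there is an exact sequence
\[
1\to\Z^r\to\Mc(A;\B)\xrightarrow{\ \pi\ }\Mc(F;\F)\to1 .
\]
\end{proposition}
\begin{proof}
For $c=(c_1,\dots,c_k)\in C^k$, let $\varphi_c$ be the endomorphism of $A$ which agrees with $\iota_{c_i}$ on $A_i$. It fixes $s$ and preserves $\ell$. Moreover,
\begin{equation}\label{composition}
\varphi_c\varphi_d\ \text{ agrees on $A_i$ with conjugation by }\ \varphi_c(d_i)\,c_i .
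\end{equation}

Every class in $\Mc(A;\B)$ has a representative fixing $s$, which is unique up to conjugation by an element of $C$. This representative has the form $\varphi_c$. It preserves $F$, and acts on $F_i$ as conjugation by the $F$-coordinate of $c_i$. As conjugation by an element of $C$ is inner on $F$, the rule $\pi[\varphi_c]=[\varphi_c|_F]$ defines a homomorphism.

To see that $\pi$ is onto, let $\alpha\in\Aut(F;\F)$ agree with $\iota_{c_i}$ on $F_i$, where $c_i\in F$. Then $\alpha^{-1}$ agrees with $\iota_{d_i}$ on $F_i$, where $d_i=\alpha^{-1}(c_i)^{-1}$. By Lemma \ref{splitting}, $\varphi_c|_F=\alpha$ and $\varphi_d|_F=\alpha^{-1}$. Since $\alpha(d_i)c_i=1=\alpha^{-1}(c_i)d_i$, formula \eqref{composition} shows that $\varphi_c$ and $\varphi_d$ are mutually inverse. So $\varphi_c$ is an automorphism, and $\pi[\varphi_c]=[\alpha]$.

The classes in $\ker\pi$ are those represented by some $\varphi_c$ which fixes $C$ pointwise. This happens exactly when each $c_i$ lies in the centraliser $L_i$ of $F_i$ in $C$. As $F_i$ is a non-trivial free factor of $F$, we have $L_i=\langle s\rangle\times Z(F_i)$. By \eqref{composition}, $c\mapsto[\varphi_c]$ is a homomorphism from the abelian group $\prod_iL_i$ onto $\ker\pi$.

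Suppose that $c\in\prod_i L_i$ and $\varphi_c=\iota_g$. Then $g$ centralises $C$, so it lies in $Z(C)$, which is $\langle s\rangle$ because $k\geq 2$. Hence $g^{-1}c_i\in Z(A_i)$ for all $i$. Conversely, these conditions on $g$ and $c$ imply $\varphi_c=\iota_g$. Noting that $Z(A_i)\leq L_i$, we obtain
\[
\ker\pi\cong\Big(\prod_{i=1}^k L_i/Z(A_i)\Big)\Big/\big\langle(s,\dots,s)\big\rangle .
\]
If $\Gamma_i$ is an edge, then $L_i=\langle s\rangle\times Z(A_i)$ by Lemma \ref{dihedral}. If not, then $Z(A_i)$ is trivial by Lemma \ref{centralisers}. In both cases $L_i/Z(A_i)$ is free abelian of rank at most 2, and has a basis containing $s$. So $(s,\dots,s)$ is primitive in the product, and $\ker\pi$ is free abelian of finite rank.
\end{proof}

\subsection{Free products}

The last step no longer involves Artin groups. It is standard (compare \cite{MM96} and \cite[Section 5]{GL07a}), and we include the argument for completeness.

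\begin{proposition}\label{freeProduct}
Let $F=F_1*\dots*F_k$, where $k\geq 2$ and the $F_i$ are non-trivial finitely generated free groups. Then $\Mc(F;\F)$ is of type F.
\end{proposition}
\begin{proof}
We apply Theorem \ref{criterion} to the spine $K$, which is contractible by Theorem \ref{spine}. Let $T$ be a vertex of $K$. As $F$ is generated by finitely many elliptic elements and $T$ is minimal, $T/F$ is a finite tree. Give the label $i$ to the image of the vertex fixed by $F_i$. The unlabelled vertices have valence at least 3, so only finitely many labelled trees arise.

Lift $T/F$ to a subtree of $T$. Its labelled vertices have stabilisers $g_iF_ig_i^{-1}$, and $F$ is the free product of these groups. So the maps $\iota_{g_i}|_{F_i}$ define an element of $\Aut(F;\F)$. Precomposing with it turns $T$ into the Bass--Serre tree of the tree of groups on $T/F$ with $F_i$ at the vertex labelled $i$. Thus the labelled tree $T/F$ determines the orbit of $T$. Each $T$ has finitely many collapses, so there are finitely many orbits of simplices.

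Every leaf of $T/F$ is labelled, so the stabiliser of $T$ acts trivially on $T/F$, and hence fixes every collapse of $T$. It follows that the stabiliser of a simplex equals that of its largest vertex, and fixes the simplex pointwise. By Theorem \ref{spine} this stabiliser is $\prod_iF_i^{d_i}/Z(F_i)$. The $i$th factor is $\Z^{d_i-1}$ if $F_i$ is cyclic and $F_i^{d_i}$ otherwise, so the product is of type F.
\end{proof}

\begin{thebibliography}{GHMR00}

\bibitem[AM22]{AM22}
N.~Andrew and A.~Martino, \emph{Free-by-cyclic groups, automorphisms and actions on nearly canonical trees}, J. Algebra \textbf{604} (2022), 451--495.

\bibitem[BMMN02]{BMMN02}
N.~Brady, J.~McCammond, B.~M\"uhlherr, and W.~Neumann, \emph{Rigidity of Coxeter groups and Artin groups}, Geom. Dedicata \textbf{94} (2002), 91--109.

\bibitem[BMV24]{BMV24}
M.~Blufstein, A.~Martin, and N.~Vaskou, \emph{Homomorphisms between large-type Artin groups}, arXiv:2410.19091, 2024.

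\bibitem[CMV23]{CMV23}
M.~Cumplido, A.~Martin, and N.~Vaskou, \emph{Parabolic subgroups of large-type Artin groups}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 393--414.

\bibitem[Cri05]{Cri05}
J.~Crisp, \emph{Automorphisms and abstract commensurators of 2-dimensional Artin groups}, Geom. Topol. \textbf{9} (2005), 1381--1441.

\bibitem[CV86]{CV86}
M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem[DW19]{DW19}
M.~B. Day and R.~D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. \textbf{12} (2019), 759--798.

\bibitem[Geo08]{Geo08}
R.~Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics, vol.~243, Springer, 2008.

\bibitem[GHMR00]{GHMR00}
N.~D. Gilbert, J.~Howie, V.~Metaftsis, and E.~Raptis, \emph{Tree actions of automorphism groups}, J. Group Theory \textbf{3} (2000), 213--223.

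\bibitem[GL07a]{GL07a}
V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 695--714.

\bibitem[GL07b]{GL07b}
V.~Guirardel and G.~Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. \textbf{1} (2007), 135--181.

\bibitem[GL11]{GL11}
V.~Guirardel and G.~Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. \textbf{15} (2011), 977--1012.

\bibitem[God07]{God07}
E.~Godelle, \emph{Artin--Tits groups with CAT(0) Deligne complex}, J. Pure Appl. Algebra \textbf{208} (2007), 39--52.

\bibitem[JMS25]{JMS25}
O.~Jones, G.~Mangioni, and G.~Sartori, \emph{JSJ splittings for all Artin groups}, arXiv:2506.17157, 2025.

\bibitem[Jon24]{Jon24}
O.~Jones, \emph{Type VF for outer automorphism groups of large-type Artin groups}, arXiv:2410.17129, 2024.

\bibitem[Jon26]{Jon26}
O.~Jones, \emph{The cohomological dimension and subgroups of outer automorphism groups of large-type Artin groups}, arXiv:2612.17042, 2026.

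\bibitem[Lev05]{Lev05}
G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem[MM96]{MM96}
D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. \textbf{122} (1996), no.~582.

\bibitem[Vas23]{Vas23}
N.~Vaskou, \emph{The isomorphism problem for large-type Artin groups}, arXiv:2201.08329.

\bibitem[VdL83]{VdL83}
H.~van~der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Katholieke Universiteit te Nijmegen, 1983.

\end{thebibliography}

\end{document}
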